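\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\V{\mathcal{V}}
\def\Nc{\mathcal{N}}
\def\Rf{\mathfrak{R}}
\def\af{\mathfrak{a}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}
\def\a{\alpha}
\def\b{\beta}
\def\si{\sigma}
\def\ga{\gamma}
\def\hs{\hat\sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Knapp--Stein theorem at non-unitary parameters]
{The Knapp--Stein theorem for affine Hecke algebras at non-unitary parameters}
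\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Let $\H$ be an affine Hecke algebra with positive labels. Its generalized
principal series representations $\pi(\xi)$ are indexed by the standard
induction data $\xi=(P,\delta,t)$. Here $P$ is a set of simple roots, $\delta$
is a discrete series representation of the semisimple quotient $\H_P$ of the
Levi subalgebra $\H^P$, and $t$ lies in a complex torus $T^P$. The module
$\pi(\xi)$ is induced from the twist $\si=\delta_t$. These data form a complex
variety $\Xi$, and those with unitary $t$ form a compact real form $\Xi_u$.

Delorme and Opdam \cite[Theorems 5.4 and 5.5]{DO} proved the analogue for $\H$ of
the Knapp--Stein theorem \cite{KS}, \cite{Si}. If $\xi\in\Xi_u$, the normalized
intertwining operators attached to the $R$-group $\Rf_\xi$ form a basis of
$\End_\H\pi(\xi)$, which is therefore a twisted group algebra
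$\C[\Rf_\xi,\ga]$. Solleveld extended this to the data whose exponent
$\nu=\log|t|$ is dominant (\cite[Section 3.3]{So1}, see also
\cite[Section 3]{So2}). Every datum is conjugate to a dominant one, but outside
$\Xi_u$ conjugate data need not give isomorphic modules.

The purpose of this article is to determine the exact range of validity of the
Knapp--Stein theorem in $\Xi$. Our main result, Theorem \ref{thm:main}, provides
an algebra homomorphism $\rho:\End_\H\pi(\xi)\to\C[\Rf_\xi,\ga]$ for every
$\xi\in\Xi$, and shows that there are precisely two obstructions to its being an
isomorphism.

The first can be read off from the corank one Levi subalgebras. Let $U_\xi$ be
the set of positive restricted roots whose corank one intertwining operator
cannot be normalized so as to be invertible at $\xi$. We call $\xi$
\emph{balanced} if $U_\xi$ is stable under the stabilizer $W_\xi$ of $\xi$. If
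$\xi$ is not balanced, then $\rho$ is never injective. If $\xi$ is balanced, the
operators of the $R$-group are regular at $\xi$ and linearly independent.
Moreover, after a conjugation which does not change $\pi(\xi)$, we have
\begin{equation}\label{eq:intro}
\dim\End_\H\pi(\xi)=|\Rf_\xi|+\dim\Hom_{\H^P}\big(\si,\pi(\xi)/\Ind_P^L\si\big),
\end{equation}
where $L$ is the set of simple roots vanishing at $\nu$. The last term is the
second obstruction. Both obstructions are absent for unitary, dominant and
antidominant data, and outside a subvariety of codimension two in $\Xi$.

These results rest on a theorem which needs no hypothesis at all. Let the labels
be arbitrary nonzero complex numbers, let $\si$ be any irreducible
$\H^P$-module, and let the induction parameter vary in a formal neighborhood.
Theorems \ref{thm:res} and \ref{thm:basis} describe the commutant of the induced
family by residue conditions and give a basis indexed by $W_\xi$. For a large
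class of data, including every principal series module, this determines the
commutant of $\pi(\xi)$ itself, whether or not $\xi$ is balanced (Theorem
\ref{thm:sep}).

In Section \ref{sec:explicit} we turn the two obstructions into a combinatorial
criterion when $\si$ is a twisted Steinberg module. For $\mathrm{GL}_n$ this
covers all of $\Xi$, and says exactly which ordered products of segments have
only scalar endomorphisms. The second obstruction does occur: we exhibit a
decomposable $\pi(\xi)$ for $\mathrm{GL}_6$ with $W_\xi=1$. For general $\delta$
we have no closed formula for the last term of (\ref{eq:intro}). At unbalanced
data outside the scope of Theorem \ref{thm:sep} we prove that the Knapp--Stein
theorem fails, but we do not compute the commutant.

Several of the ideas have antecedents. The description of Hecke algebras by
residues is due to Ginzburg, Kapranov and Vasserot \cite{GKV}. For $p$-adic
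groups, commutants of families induced from supercuspidal representations were
studied by Heiermann \cite{Hei} and Solleveld \cite{So3}. In type $A$, Kang,
Kashiwara and Kim \cite{KKK} let quiver Hecke algebras act on formal families
through normalized $R$-matrices, and our basis is modeled on their operators.
For principal series, earlier work includes Kato's irreducibility criterion
\cite{Ka} and H\'ebert's study \cite{Heb} of commutants away from the zeros of the
$c$-functions. The argument with exponents in Lemma \ref{lem:cone} is the one
familiar from the Langlands classification.

The main technical point is that homomorphisms between formal families can be
computed in codimension one. One passes to $\pi(\xi)$ by semicontinuity, with an
upper bound supplied by the Mackey filtration. On $\Xi_u$ this gives a proof of
the theorem of \cite{DO} which does not use the Fourier isomorphism.

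\section{Affine Hecke algebras}
We use the notation of \cite{DO}. Thus $(X,Y,R_0,R_0^\vee,F_0)$ is a based root
datum with Weyl group $W_0$, $\af=Y\otimes\mathbb{R}$ and $T=\Hom(X,\C^\times)$.
The algebra $\H$ has the basis $\theta_xN_w$ ($x\in X$, $w\in W_0$). The $N_w$
span the finite Hecke algebra $\H_0$, the $\theta_x$ span $\A=\C[T]$, and the
center of $\H$ is $\A^{W_0}$. Weights of modules are $\A$-weights.
\emph{The labels $q(s)^{1/2}$ are arbitrary nonzero complex numbers, except where
we say that they are positive.}

For $P\subset F_0$ the subalgebra $\H^P$ is generated by $\A$ and the $N_w$ with
$w\in W_P$. We write $\Ind_P^Q$ for $\H^Q\otimes_{\H^P}-$, and omit $Q$ if
$Q=F_0$. We have $\af=\af^P\oplus\af_P$ with $\af^P=P^\perp$ and
$\af_P=\mathbb{R}P^\vee$. The subtorus of $T$ corresponding to $\af^P$ is $T^P$,
and $w_P$ is the longest element of $W_P$. The $\theta_x$ with $x\perp P^\vee$
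span a central subalgebra $\A^P$ of $\H^P$, and $\H_P$ is the quotient of $\H^P$
in which these $\theta_x$ equal $1$.

\subsection{Intertwining elements}
Let $R_1$ be the root system obtained from $R_0$ by doubling the roots $\a$ with
$\a^\vee\in2Y$. For $\a\in R_1$ put
\[
n_\a=q_{\a^\vee}^{1/2}q_{2\a^\vee}^{1/2}
(1+q_{\a^\vee}^{-1/2}\theta_{-\a/2})
(1-q_{\a^\vee}^{-1/2}q_{2\a^\vee}^{-1}\theta_{-\a/2})\in\A,
\qquad c_\a=\frac{n_\a}{1-\theta_{-\a}},
\]
with the root labels of \cite[Section 2]{DO}. For a simple reflection $s=s_\a$
the normalized intertwining element is
\begin{equation}\label{eq:iota}
\iota^0_s=1+(N_s-q(s)^{1/2})\,c_{-\a}^{-1}.
\end{equation}
It lies in the extension of $\H$ to the fraction field of its center. These
elements define a homomorphism $w\mapsto\iota_w^0$ on $W_0$, with
$\iota^0_w\theta_x=\theta_{wx}\iota_w^0$ \cite[Section 5]{Lu}. Moreover
$\iota^0_{w^{-1}}n_w\in\H$, where $n_w=\prod n_{w\a}$, the product being over
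the positive $\a\in R_1$ with $w\a<0$.

Suppose that $wP=Q\subset F_0$. Then $n_w$ is $W_Q$-invariant, and hence central
in $\H^Q$. By (\ref{eq:iota}), conjugation by $\iota_w^0$ restricts to the
isomorphism $\psi_w:\H^P\to\H^Q$ given by
$\theta_xN_v\mapsto\theta_{wx}N_{wvw^{-1}}$. For an $\H^P$-module $\si$ we put
$w\si=\si\circ\psi_w^{-1}$.

\subsection{The Mackey filtration}
Let $D^{P',P}$ be the set of $d\in W_0$ such that $dP$ and $d^{-1}P'$ consist of
positive roots, and enumerate it compatibly with the Bruhat order. For any
$\H^P$-module $\si$, the partial sums of the spaces $\H^{P'}N_d\otimes\si$ filter
the $\H^{P'}$-module $\Ind_P\si$, with subquotients
\begin{equation}\label{eq:mackey}
M_d(\si)=\Ind_Q^{P'}d\big(\si|_{\H^{d^{-1}Q}}\big),\qquad Q=P'\cap dP.
\end{equation}
This standard fact (cf.\ \cite{OS2}) holds for all labels. It follows from the
double coset decomposition of $\H_0$ and the relation
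$\theta_xN_d\in N_d\theta_{d^{-1}x}+\sum_{v<d}N_v\A$.

\subsection{Positive labels}\label{sub:facts}
For positive labels we shall use four known results.
\begin{enumerate}
\item[(F1)] If $\delta$ is a discrete series representation of $\H_P$ and
$t\in T^P$, every weight $t_1$ of $\delta_t$ satisfies $\log|t_1|=\log|t|-p$ with
$p\in\sum_{a\in P}\mathbb{R}_{>0}a^\vee$ \cite[Lemma 2.22]{O}.
\item[(F2)] The intertwining operators defined by the $\iota_w^0$ are regular and
invertible at every point of $\Xi_u$ (\cite[Section 4.4]{O},
\cite[Theorem 3.5]{DO}).
\item[(F3)] For $Q\subset P$, the functor $\Ind_Q^P$ has the left adjoint
$\si\mapsto\si\circ\psi_{w_Pw_Q}$ \cite[Theorem C]{OS2}. Both functors are exact,
so the adjunction holds for $\Ext$-groups as well.
\item[(F4)] $\Ext^1_{\H_P}(\delta,\delta')=0$ for discrete series representations
$\delta,\delta'$ \cite[Theorem 3.8]{OS1}.
\end{enumerate}

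\section{Formal families of induced representations}
An \emph{induction datum} is a pair $\xi=(P,\si)$ with $\si$ an irreducible
$\H^P$-module. Its \emph{conjugates} are the data $w\xi=(wP,w\si)$ with
$wP\subset F_0$, and its stabilizer is
\[
W_\xi=\{w\in W_0\mid wP=P,\ w\si\simeq\si\}.
\]
We fix $\xi$. The restricted roots $\Sigma$ and their chambers in $\af^P$ are
recalled in the Appendix. The positive chamber is denoted by $C_0$.

\subsection{The formal family}
Let $\O$ be the ring of formal power series on $\af^P\otimes\C$, with maximal
ideal $\mf$ and fraction field $\K$. Each $x\in X$ restricts to a linear form on
$\af^P$, which has an exponential $e^x\in\O$. Let $\hs=\si\otimes\O$ be the
$\H^P$-module on which $\theta_xN_w$ acts as $\si(\theta_xN_w)\otimes e^x$. We put
\[
\si_n=\hs/\mf^n\hs,\qquad \Pi=\Ind_P\hs,\qquad \V=\Pi\otimes_\O\K,\qquad
\pi=\pi(\xi)=\Pi/\mf\Pi .
\]
Homomorphisms of $\H$-modules are not assumed to be $\O$-linear.

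\begin{lem}\label{lem:hat}
Every $\H^P$-homomorphism from $\hs$ to a finite dimensional module factors
through some $\si_n$. We have $\End_{\H^P}\hs=\O$ and $\Hom_{\H^P}(\hs,\si)=\C$.
If $\si'\not\simeq\si$ is irreducible, then $\Hom_{\H^P}(\hs,\hs')=0$.
\end{lem}
\begin{proof}
Let $\nf\subset\A^P$ be the annihilator of $\si$. The algebra $\A^P$ acts on
$\hs$ through $\O$, and this identifies $\A^P/\nf^n$ with $\O/\mf^n$. Elements
outside $\nf$ act invertibly on $\hs$. Hence $\nf$ acts nilpotently on any finite
dimensional quotient, which proves the first assertion. By Burnside's theorem and
Nakayama's lemma, $\H^P$ maps onto $\End_\C(\si)\otimes\O/\mf^n$. So
$\End_{\H^P}\si_n=\O/\mf^n$, and the other assertions follow by passing to the
limit.
\end{proof}

\subsection{The lattices attached to the chambers}
Suppose that $wP\subset F_0$. No root occurring in $n_w$ vanishes on $\af^{wP}$,
so $n_w$ acts on $w\hs$ with nonzero determinant. We obtain a $\K$-linear
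$\H$-homomorphism
\[
I_w:\V\to\Ind_{wP}(w\hs)\otimes_\O\K,\qquad
h\otimes v\mapsto h\,(\iota^0_{w^{-1}}n_w)\otimes n_w^{-1}v .
\]
These are the usual normalized intertwining operators. As $w\mapsto\iota_w^0$ is
multiplicative, they satisfy $I_{uw}=I_uI_w$, and so they are bijective. To the
chamber $C=C_w$ we attach the datum $\xi_C=w\xi$ and the $\H$-stable free
$\O$-lattice
\[
\Pi_C=I_w^{-1}\big(\Ind_{wP}(w\hs)\big)\subset\V .
\]
It is isomorphic to the formal family of $\xi_C$, and
$\pi_C:=\Pi_C/\mf\Pi_C\simeq\pi(\xi_C)$.

For $w\in W_\xi$ choose an isomorphism $J_w:w\si\to\si$. Then
$J_w\otimes w:w\hs\to\hs$ is $\H^P$-linear, and we put
$B_w=\Ind_P(J_w\otimes w)\circ I_w\in\End_\H\V$. The operators $I_u$ are natural
in the inducing module. Therefore
\begin{equation}\label{eq:B}
B_wf=w(f)B_w\quad(f\in\K),\qquad B_wB_v=\ga(w,v)B_{wv},\qquad
B_w\Pi_C=\Pi_{wC},
\end{equation}
where $\ga$ is the $\C^\times$-valued cocycle defined by
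$J_wJ_v=\ga(w,v)J_{wv}$.

Let $C,C'$ be adjacent chambers separated by $\a\in\Sigma$. Their lattices are
related by the operator $I_u$ of an elementary conjugation $u$. The determinants
of $n_u$ and $n_{u^{-1}}$ are nonzero power series in $\a$ alone, so
$\Pi_C[\a^{-1}]=\Pi_{C'}[\a^{-1}]$. It follows that all the $\Pi_C$ have the same
localization at a height one prime which is not generated by a root. At the prime
$(\a)$, all $\Pi_C$ with $\a>0$ on $C$ have the same localization, which we call
$\Lambda_\a$. Define
\[
e(\a)=\min\{n\in\mathbb{Z}\mid\a^n\Lambda_{-\a}\subset\Lambda_\a\},\qquad
k(\a)=e(\a)+e(-\a)\geq0 .
\]
Both functions are $W_\xi$-invariant by (\ref{eq:B}). We have $k(\a)=0$ if and
only if $\Lambda_\a$ and $\Lambda_{-\a}$ are homothetic. Equivalently, the corank
one operator $I_u$ becomes regular and invertible at $\xi$ after multiplication
by a power of $\a$.

It is convenient to rescale the lattices. Put $j(\a)=\max(0,-e(\a))$, and multiply
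each $\Pi_C$ by the product of the $\a^{j(\a)}$ over the roots positive on $C$.
This preserves (\ref{eq:B}), the function $k$, and the isomorphism classes of the
$\H\otimes\O$-modules $\Pi_C$. It replaces $e(\a)$ by
$e(\a)+j(\a)-j(-\a)\geq0$. \emph{From now on we assume that $e\geq0$}, and we
identify $\Pi$ with $\Pi_{C_0}$. Put
\[
m(C,C')=\prod_{\a>0\text{ on }C,\ \a<0\text{ on }C'}\a^{e(\a)} .
\]
A free $\O$-module is the intersection of its localizations at the height one
primes. Hence $f\Pi_{C'}\subset\Pi_C$ if and only if $f\in m(C,C')\O$. In
particular $\Pi_C=\Pi_{C'}$ if and only if $k$ vanishes on all the roots
separating $C$ from $C'$.

\section{The analytic $R$-group}
\begin{dfn}
A root $\b\in\Sigma$ is a \emph{mirror root} if $k(\b)=0$, the group $W_\xi$
contains a reflection $s_\b$ in $\ker\b$, and $B_{s_\b}$ acts as a scalar on the
vector space $\Lambda_\b/\b\Lambda_\b$ over the fraction field of $\O/(\b)$.
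\end{dfn}
The square of this scalar is a constant, so the scalar lies in $\C^\times$. We
normalize $J_{s_\b}$ so that it equals $1$. The set $\Sigma^m$ of mirror roots is
$W_\xi$-stable. Hence the $s_\b$ generate a normal reflection subgroup
$W^m_\xi\subset W_\xi$, and they exhaust its reflections. The \emph{$R$-group}
$\Rf_\xi$ is the stabilizer in $W_\xi$ of the set $\Sigma^m_+$ of mirror roots
positive on $C_0$. Thus $W_\xi=W_\xi^m\rtimes\Rf_\xi$.

By our normalization, $B_s^2=1$ and $B_wB_sB_w^{-1}=B_{wsw^{-1}}$ for $s=s_\b$
and $w\in W_\xi$. These relations imply the braid relations, so $s\mapsto B_s$
extends to a homomorphism on $W_\xi^m$. We choose the remaining $J_w$ so that
$B_{wv}=B_wB_v$ for all $w\in W^m_\xi$ and $v\in W_\xi$. Then $\ga$ is inflated
from $\Rf_\xi$. We compare these definitions with those of \cite{DO} in Remark
\ref{rem:compare}.

\begin{dfn}
Let $U_\xi$ be the set of roots $\a$ positive on $C_0$ with $k(\a)>0$. We call
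$\xi$ \emph{balanced} if $W_\xi$ preserves $U_\xi$.
\end{dfn}
By (\ref{eq:B}), an element $w\in W_\xi$ preserves $U_\xi$ if and only if
$B_w\Pi=\Pi$, and also if and only if $fB_w\Pi=\Pi$ for some $f\in\K^\times$. So
the balanced data are exactly those at which all the operators of $W_\xi$ can be
normalized so as to be regular and invertible. In that case $B_w$ induces an
automorphism $B_w(\xi)$ of $\pi$.

\begin{dfn}
We say that \emph{the Knapp--Stein theorem holds at $\xi$} if $\xi$ is balanced
and the $B_r(\xi)$ with $r\in\Rf_\xi$ form a basis of $\End_\H\pi$.
\end{dfn}

\section{The commutant of a formal family}
\subsection{Residue conditions}
Let $\Delta$ be the product of the roots in $\Sigma_+^m$.
\begin{thm}\label{thm:res}
Let $\xi$ be any induction datum and let $C,C'$ be chambers. Then
$\Hom_\H(\Pi_{C'},\Pi_C)$ consists of the operators
$\sum_{w\in W_\xi}f_wB_w$ with $f_w\in\K$ such that, for all $w$,
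\begin{enumerate}
\item[(a)] $\Delta f_w\in m(C,wC')\,\O$;
\item[(b)] $f_w+f_{s_\b w}$ has no pole along $\b$, for every $\b\in\Sigma^m$.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that the left $\O$-module $\Hom_\H(\Pi_{C'},\Pi_C)$ has rank at most
$|W_\xi|$. For this we may assume that $\xi_C=\xi$. Write $\xi_{C'}=(P',\si')$.
By Frobenius reciprocity and (\ref{eq:mackey}), it suffices to bound the ranks of
the modules $\Hom_{\H^{P'}}(\hs',M_d(\hs))$. By Lemma \ref{lem:hat}, the elements
$d$ with $dP=P'$ contribute $|W_\xi|$ in total.

If $dP\neq P'$, then $dT^P\not\subset T^{P'}$, because $|P|=|P'|$. Let $t'$ be a
weight of $\si'$. The closed set $W_{P'}t'T^{P'}$ contains none of the cosets
$d(t_1T^P)$, where $t_1$ is a weight of $\si$. Choose $z\in\A^{W_{P'}}$ which
vanishes on this set and does not vanish identically on any of these cosets. The
central element $z$ of $\H^{P'}$ acts nilpotently on $\hs'$ and injectively on
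$M_d(\hs)$. So $d$ contributes nothing.

The $B_w$ are semilinear for distinct automorphisms of $\O$, so their restrictions
to $\Pi_{C'}$ are linearly independent over $\K$. By the rank bound, every
homomorphism is of the form $x=\sum f_wB_w$.

It remains to decide, for each height one prime $\pf$, when $x\Pi_{C'}$ lies in
$\Lambda=(\Pi_C)_\pf$. The $x$ with this property form a module over
$\O_\pf\otimes_\C\O$, by left and right multiplication. This ring acts on $\K B_w$
through the character $f\otimes p\mapsto f\,w(p)$. The characters of $w$ and $w'$
have comaximal kernels unless $w'w^{-1}$ acts trivially on $\O/\pf$. For
$w'\neq w$ this happens only when $w'w^{-1}$ is a reflection $s$ and $\pf=(\a)$,
where $\a\in\Sigma$ defines the hyperplane of $s$. By the Chinese remainder
theorem we may treat separately each single term $f_wB_w$ if $\pf$ is not of this
form, and each pair of terms indexed by $\{w,sw\}$ if it is.

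For a single term the condition is $f_w\in m(C,wC')\O_\pf$, by (\ref{eq:B}).

Consider a pair. We may assume that $\a$ is positive on $C$ and on $wC'$. The
operator $A=\a^{e(\a)}B_s$ preserves $\Lambda$ and is nonzero modulo $\a$. Write
the sum of the two terms as $yB_w$ with $y=f+gA$. The condition is
$y\Lambda\subset\Lambda$. Suppose that it holds. Since
\[
\a y+y\a=2\a f,\qquad \a y-y\a=2\a gA,
\]
the coefficients $f$ and $g$ have at most simple poles along $\a$. If one of them
has a pole, the congruence $\a f+\a gA\equiv0$ modulo $\a$ shows that both do,
and that $A$ is a nonzero scalar modulo $\a$. As $A^2$ is a constant multiple of
$\a^{2e(\a)}$, this forces $e(\a)=0$. Then also $e(-\a)=e(s\a)=0$, and $\a$ is a
mirror root.

So if $\a\notin\Sigma^m$, the condition is that each of the two terms separately
maps $\Pi_{C'}$ into $\Lambda$. If $\a\in\Sigma^m$, then $A\equiv1$ modulo $\a$,
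and the condition is that $\a f$, $\a g$ and $f+g$ lie in $\O_\pf$. Taken over all
$\pf$, these are the conditions (a) and (b).
\end{proof}

Put $E=\End_\H\Pi$. For $w\in W_\xi$ put $m_w=m(C_0,wC_0)$ and
$\ell(w)=\dist(C_0,wC_0)$, and let $\Delta_w$ be the product of the roots in
$\Sigma_+^m$ that are negative on $wC_0$. Choose a minimal gallery
$C_0=G_0,\dots,G_n=wC_0$, and let $\a_i$ be the root positive on $G_{i-1}$ and
negative on $G_i$. Define
\[
\tau_w=x_1\cdots x_nB_w,\qquad
x_i=\begin{cases}\a_i^{-1}(1-B_{s_{\a_i}})&\text{if }\a_i\in\Sigma^m,\\
\a_i^{e(\a_i)}&\text{otherwise.}\end{cases}
\]
\begin{thm}\label{thm:basis}
The $\tau_w$ with $w\in W_\xi$ form a basis of the left $\O$-module $E$, and
\begin{equation}\label{eq:lead}
\tau_w\in m_w\Delta_w^{-1}B_w+\sum_{\ell(v)<\ell(w)}\K B_v .
\end{equation}
\end{thm}
\begin{proof}
By Theorem \ref{thm:res}, $x_i$ maps $\Pi_{G_i}$ into $\Pi_{G_{i-1}}$. Hence
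$\tau_w\in E$. Expanding the product and applying Lemma \ref{lem:fold} gives
(\ref{eq:lead}), and with it the linear independence.

Let $x=\sum f_vB_v\in E$, and let $w$ have maximal $\ell(w)$ subject to
$f_w\neq0$. If $\b\in\Sigma^m$ does not separate $C_0$ from $wC_0$, then
$\ell(s_\b w)>\ell(w)$ by Lemma \ref{lem:fold}. So $f_{s_\b w}=0$, and $f_w$ has
no pole along $\b$ by (b). With (a) this gives $f_w\in m_w\Delta_w^{-1}\O$. We
subtract the corresponding multiple of $\tau_w$ and continue by induction.
\end{proof}

\subsection{Specialization}
The space $\Hom_\H(\Pi_{C'},\pi_C)$ is a finite dimensional right $\O$-module.
Its socle, the subspace killed by $\mf$, is $\Hom_\H(\pi_{C'},\pi_C)$.

\begin{dfn}
A pair of conjugate data $\xi'=(P',\si')$, $\xi=(P,\si)$ is \emph{separated} if
$\Hom_{\H^{P'}}(\si',M_d(\si))=0$ for all $d\in D^{P',P}$ with $dP\neq P'$. We
call $\xi$ separated if the pair $(\xi,\xi)$ is.
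\end{dfn}

\begin{prop}\label{prop:spec}
We have $\dim\Hom_\H(\Pi_{C'},\pi_C)\geq|W_\xi|$, with equality if
$(\xi_{C'},\xi_C)$ is separated. Whenever equality holds, reduction is an
isomorphism
\[
\Hom_\H(\Pi_{C'},\Pi_C)/\mf\Hom_\H(\Pi_{C'},\Pi_C)\longrightarrow
\Hom_\H(\Pi_{C'},\pi_C).
\]
\end{prop}
\begin{proof}
Let $\hat\H$ be the completion of $\H$ at the central character of $\pi$. It is
noetherian. Since $T\to T/W_0$ is finite, the lattices $\Pi_C$ are finitely
generated over the completed center. Thus they are $\hat\H$-modules, and the
$\H$-homomorphisms under consideration are $\hat\H$-linear by continuity.

A presentation $\hat\H^a\to\hat\H^b\to\Pi_{C'}\to0$ gives a map
$\Phi:\Pi_C^b\to\Pi_C^a$ of free $\O$-modules. Its kernel is
$\Hom_\H(\Pi_{C'},\Pi_C)$, of rank $|W_\xi|$. The kernel of its reduction modulo
$\mf$ is $\Hom_\H(\Pi_{C'},\pi_C)$. This proves the inequality. In case of
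equality, $\Phi$ has the same rank over $\K$ as modulo $\mf$. In suitable bases it
is then the sum of an identity matrix and a zero matrix, so its kernel commutes
with reduction.

Finally, consider a separated pair $(\xi',\xi)$. By Lemma \ref{lem:hat}, a nonzero
finite dimensional quotient of $\hs'$ contains $\si'$. Hence
$\Hom_{\H^{P'}}(\hs',M_d(\si))$ vanishes unless $d\xi\simeq\xi'$, and then it has
dimension one. This gives the upper bound $|W_\xi|$.
\end{proof}

\begin{lem}\label{lem:socle}
If $W^m_\xi$ preserves $U_\xi$, the socle of the right $\O$-module $E/\mf E$ has
the basis $A_r=m_rB_r$ $(r\in\Rf_\xi)$. Moreover $B_w\in1+\mf E$ for
$w\in W_\xi^m$.
\end{lem}
\begin{proof}
Let $\O'\subset\O$ be the ring of $W^m_\xi$-invariants, and let
$\Nc=\End_{\O'}\O$. By Galois theory, $\Nc$ is the set of elements of
$\K\rtimes W_\xi^m$ which preserve $\O$. Apply the local argument in the proof of
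Theorem \ref{thm:res} to the lattice $\O$. It shows that $\Nc$ is defined by (b)
and the conditions $\Delta f_w\in\O$. We let $\Nc$ act on $\V$ through
$w\mapsto B_w$.

As $W_\xi^m$ is normal and preserves $U_\xi$, we have $m_{wr}=m_r$ for
$w\in W_\xi^m$. Also $m_r$ is prime to $\Delta$. So Theorem \ref{thm:res} gives
$E=\bigoplus_rm_r\Nc B_r$. By Chevalley's theorem $\O$ is free over $\O'$, whence
$\Nc/\mf\Nc=\Hom_{\O'}(\O,\O/\mf)$. The socle of this module consists of the maps
which factor through $\O/\mf$, so it is spanned by the class of $1$. Every
$w\in W_\xi^m$ has the same class as $1$.
\end{proof}

For $r\in\Rf_\xi$, let $\lambda(r)$ be the sum of $k(\a)$ over the roots $\a$
positive on $C_0$ and negative on $rC_0$. The zero set of $\lambda$ is the
stabilizer $\Rf_\xi^0$ of $U_\xi$ in $\Rf_\xi$.

\begin{thm}\label{thm:sep}
Let $\xi$ be a separated induction datum.
\begin{enumerate}
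\item[(i)] $\End_\H\pi=\{x\in E\mid x\mf\subset\mf E\}/\mf E$.
\item[(ii)] $|\Rf_\xi|\leq\dim\End_\H\pi\leq|W_\xi|$. The lower bound is attained
if and only if $W_\xi^m$ preserves $U_\xi$.
\item[(iii)] In that case $\End_\H\pi$ has the basis $A_r$ $(r\in\Rf_\xi)$, and
\[
A_rA_{r'}=\begin{cases}\ga(r,r')A_{rr'}&\text{if }
\lambda(rr')=\lambda(r)+\lambda(r'),\\0&\text{otherwise.}\end{cases}
\]
Consequently $\pi=\bigoplus_\chi\pi_\chi\otimes\chi$, where $\chi$ runs over the
irreducible $\C[\Rf_\xi^0,\ga]$-modules and the $\pi_\chi$ are indecomposable and
pairwise nonisomorphic.
\end{enumerate}
In particular, the Knapp--Stein theorem holds at $\xi$ if and only if $\xi$ is
balanced.
\end{thm}
\begin{proof}
By Proposition \ref{prop:spec}, $\End_\H\pi$ is the socle of $E/\mf E$. This is
(i), and it gives the upper bound in (ii). The conditions (a) and (b) only relate
coefficients in the same coset of $W_\xi^m$. So $E$ is a direct sum of
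$|\Rf_\xi|$ nonzero $\O$-bimodules, each of which contributes to the socle. This
gives the lower bound, which is attained under the hypothesis of Lemma
\ref{lem:socle}.

Suppose that this hypothesis fails. Then there are a simple reflection $s=s_\b$ of
$W_\xi^m$, with $\b\in\Sigma_+^m$, and a root $\a\in U_\xi$ which is negative on
$sC_0$. Both $\a$ and $-s\a$ are positive on $C_0$ and negative on $sC_0$, and
$e(\a)+e(-s\a)=k(\a)>0$. Hence $m_s\in\mf$. The operator $x=m_s\b^{-1}(B_s-1)$
belongs to $E$, and for $p\in\mf$ we have
\[
xp=s(p)\,x+m_s\,\frac{s(p)-p}{\b}\in\mf E .
\]
Since $s$ is simple, $\Delta_s=\b$. By (\ref{eq:lead}), the basis element $\tau_s$
occurs in $x$ with coefficient $1$. So $1$ and $x$ give independent elements of
the socle, both belonging to the trivial coset. This proves (ii).

The quotient $m_r\,r(m_{r'})/m_{rr'}$ is the product of
$\a^{e(\a)}(-\a)^{e(-\a)}$ over the hyperplanes $\ker\a$ which separate $rC_0$
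from both $C_0$ and $rr'C_0$. It equals $1$ if
$\lambda(rr')=\lambda(r)+\lambda(r')$, and lies in $\mf$ otherwise. This gives the
multiplication rule. The $A_r$ with $\lambda(r)>0$ therefore span a nilpotent
ideal, complementary to the semisimple subalgebra $\C[\Rf^0_\xi,\ga]$. The
decomposition of $\pi$ follows.
\end{proof}

\section{The Knapp--Stein theorem on $\Xi$}\label{sec:main}
In this section the labels are positive and $\xi=(P,\delta,t)\in\Xi$. We regard
$\xi$ as the induction datum $(P,\si)$ with $\si=\delta_t$. Its exponent
$\nu=\log|t|\in\af^P$ is determined by the action of $\A^P$ on $\si$, so it is
fixed by $W_\xi$.

\begin{lem}\label{lem:unitary}
If $\a\in\Sigma$ and $\a(\nu)=0$, then $k(\a)=0$.
\end{lem}
\begin{proof}
After conjugating $\xi$ we may assume that $\a$ is proportional to the restriction
of a simple root $a$. The elementary conjugation $u$ across this wall lies in
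$W_Q$, where $Q=P\cup\{a\}$. The elements $\iota^0_{u^{-1}}n_u$ and $n_u$ only
involve the $\theta_x$ with $x$ in the span of $Q$, and $|t|$ is trivial on these
$x$. So $I_u$ has the same matrix as for the unitary datum $(P,\delta,t/|t|)$. Now
apply (F2).
\end{proof}

\begin{lem}\label{lem:cone}
Let $\xi'=(P',\si')$ be a conjugate of $\xi$ with exponent $\nu'$. Suppose that
$\nu'$ is dominant or that $\nu$ is antidominant. Then
$\Ext^i_{\H^{P'}}(\si',M_d(\si))=0$ for all $i\geq0$ and all $d\in D^{P',P}$ with
$dP\neq P'$. In particular $(\xi',\xi)$ is separated.
\end{lem}
\begin{proof}
Let $Q=P'\cap dP$, and suppose that one of these groups is nonzero. By (F3), the
central subalgebra $\A^Q$ has a common eigencharacter on the $\H^Q$-modules
$\si'\circ\psi_{w_{P'}w_Q}$ and $d\si$. By (F1) this means that
$w_Qw_{P'}(\nu'-p')\equiv d(\nu-p)$ modulo $\af_Q$, where $p$ and $p'$ are strictly
positive combinations of $P^\vee$ and $P'^\vee$. The element $p''=-w_{P'}p'$ is
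again a strictly positive combination of $P'^\vee$, and
\begin{equation}\label{eq:cone}
d\nu-\nu'\equiv p''+dp\pmod{\af_Q}.
\end{equation}
Expand both sides in the simple coroots. As $dP$ is positive, the right side has a
strictly positive coefficient at each element of the nonempty set $P'\setminus Q$.
If $\nu'$ is dominant, all coefficients on the left are $\leq0$, because
$d\nu\in W_0\nu'$. This is a contradiction.

If $\nu$ is antidominant, apply $d^{-1}$ to (\ref{eq:cone}) and compare the
coefficients at $P\setminus d^{-1}Q$ in the same way.
\end{proof}

\begin{cor}\label{cor:dom}
If the roots in $U_\xi$ all have the same sign at $\nu$, then the Knapp--Stein
theorem holds at $\xi$. This applies to unitary, dominant and antidominant data,
and to all data outside a closed subvariety of $\Xi$ of codimension at least two.
\end{cor}
\begin{proof}
By Lemma \ref{lem:unitary}, for a suitable sign $U_\xi$ is the set of all $\a$
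with $k(\a)>0$ and $\a(\pm\nu)>0$. So $\xi$ is balanced, and $\Pi=\Pi_C$ for any
chamber $C$ with $\pm\nu\in\overline C$. The datum $\xi_C$ is balanced, and it is
separated by Lemma \ref{lem:cone}. Hence Theorem \ref{thm:sep} applies to it. By
Lemma \ref{lem:socle} the group $W^m_\xi$ acts trivially on $\pi$, so the choice
of its complement in $W_\xi$ plays no role.

For the last assertion, note that $k(\a)>0$ forces the determinant of some $n_\b$,
with $\b|_{\af^P}$ a nonzero multiple of $\a$, to vanish on $\delta_t$. This
confines $t$ to finitely many cosets of the subtorus defined by $\ker\a$. So
$|U_\xi|\leq1$ outside codimension two.
\end{proof}

We put
\[
L=\{a\in F_0\mid a(\nu)=0\}\supset P,\qquad \pi^L=\Ind_P^L\si\subset\pi ,
\]
and call $\xi$ \emph{adapted} if $W_\xi\subset W_L$. Dominant data are adapted,
and adapted data are balanced by Lemma \ref{lem:unitary}.

\begin{rem}\label{rem:compare}
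Let $\nu$ be dominant. The $B_w(\xi)$ are induced from the normalized intertwining
operators of $\pi^L$, which is unitarily induced up to a twist. By Corollary
\ref{cor:dom} and Lemma \ref{lem:socle}, $W_\xi^m$ consists of the $w$ that act as
scalars. The reflection group of \cite{DO} has the same description
\cite[Theorems 4.3 and 5.4]{DO}. So $\Rf_\xi$ is the $R$-group which \cite{DO}
attaches to the datum $(P,\delta,t/|t|)$ of $\H^L$. Conjugate data have isomorphic
$R$-groups.
\end{rem}

\begin{lem}\label{lem:adapt}
If $\xi$ is balanced, there is a chamber $C$ such that $\Pi_C=\Pi$ and $\xi_C$ is
adapted.
\end{lem}
\begin{proof}
The open convex cone in $\af^P$ on which $U_\xi$ is positive is nonempty and
$W_\xi$-stable. So it meets the fixed space of $W_\xi$. Choose $x_0$ in the
intersection such that every root vanishing at $x_0$ vanishes on the whole fixed
space, and in particular at $\nu$. Let $C=C_w$ have $x_0$ in its closure. Then
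$U_\xi$ is positive on $C$, so $\Pi_C=\Pi$. The point $wx_0$ is dominant. Its
stabilizer contains $W_{w\xi}$ and is generated by simple reflections, all of
which fix $w\nu$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite dimensional
$\H^P$-modules. Suppose that $M'$ has a filtration in which each subquotient $S$
either is a twisted discrete series module $\delta'_{t'}$ or satisfies
$\Ext^1_{\H^P}(\si,S)=0$. Then every homomorphism $\hs\to M''$ lifts to $M$.
\end{lem}
\begin{proof}
By induction we may assume that $M'=S$. By Lemma \ref{lem:hat} and pullback we may
assume that the given homomorphism is the projection onto $M''=\si_n$. If
$\Ext^1_{\H^P}(\si,S)=0$, the sequence splits.

Otherwise $S=\delta'_{t'}$, and $\A^P$ acts on $S$ and on $\si$ by the same
character. The action of $\A^P$ then makes $M$ an $\O$-module. Define a new action
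of $\H^P$ on $M$ by multiplying the operator of $\theta_xN_w$ by
$t(x)^{-1}e^{-x}$. It factors through $\H_P$, and its composition factors are
discrete series representations. By (F4) it is semisimple. Undoing the twist, we
see that $M$ is a direct sum of modules $\hs_i\otimes_\O N_i$, with distinct
irreducible $\si_i$ and with $\O$-modules $N_i$. The map $M\to\si_n$ comes from an
$\O$-linear surjection $N_i\to\O/\mf^n$, for the index with $\si_i=\si$. A
preimage of $1$ gives the lift.
\end{proof}

Fix a chamber $C_+$ with $\nu$ in its closure, and write $\Pi_+$ and $\pi_+$ for
its modules. By Corollary \ref{cor:dom} we have
$\End_\H\pi_+=\C[\Rf_\xi,\ga]$. Multiplication by $m=m(C_0,C_+)$ maps $\Pi_+$ into
$\Pi$, and induces a homomorphism $\bar m:\pi_+\to\pi$.

\begin{thm}\label{thm:main}
Let $\H$ have positive labels and let $\xi\in\Xi$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a unique algebra homomorphism
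$\rho:\End_\H\pi(\xi)\to\C[\Rf_\xi,\ga]$ such that
$\phi\circ\bar m=\bar m\circ\rho(\phi)$ for all $\phi$.
\item[(ii)] If $\xi$ is not balanced, then $\rho$ is not injective.
\item[(iii)] If $\xi$ is balanced, then $r\mapsto B_r(\xi)$ defines a section of
$\rho$. In particular the $B_r(\xi)$ with $r\in\Rf_\xi$ are linearly independent.
\item[(iv)] If $\xi$ is balanced, replace it by an adapted conjugate with the same
induced module. Then
\[
\End_\H\pi(\xi)=\C[\Rf_\xi,\ga]\oplus\ker\rho,\qquad
\ker\rho\simeq\Hom_{\H^P}\big(\si,\pi(\xi)/\pi^L\big).
\]
\end{enumerate}
Thus the Knapp--Stein theorem holds at $\xi$ if and only if $\rho$ is injective,
and this happens if and only if $\xi$ is balanced and the last space vanishes.
\end{thm}
\begin{proof}
(i) Put $E_+=\End_\H\Pi_+$. For $w\in W_\xi$, the roots separating $C_+$ from
$wC_+$ vanish at $\nu$. By Lemma \ref{lem:unitary} we get $m(C_+,wC_+)=1$ and
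$m(C_0,wC_+)=m$. Since $m$ is prime to $\Delta$, Theorem \ref{thm:res} gives
$\Hom_\H(\Pi_+,\Pi)=mE_+$. Lemma \ref{lem:cone} and Proposition \ref{prop:spec}
now yield
\begin{equation}\label{eq:plus}
\Hom_\H(\Pi_+,\pi_+)=E_+/\mf E_+,\qquad \Hom_\H(\Pi_+,\pi)=mE_+/\mf mE_+ .
\end{equation}
So composition with $\bar m$ is an isomorphism between these two right
$\O$-modules, which have dimension $|W_\xi|$. On socles it is a bijection
$\End_\H\pi_+\to\Hom_\H(\pi_+,\pi)$. Hence $\rho(\phi)$ exists and is unique, and
the uniqueness implies that $\rho$ is multiplicative.

For the remaining parts we use the homomorphism of right $\O$-modules
\[
\mu:\Hom_\H(\Pi,\pi)\to\Hom_\H(\Pi_+,\pi),\qquad\phi\mapsto\phi\circ m .
\]
The socle of $\ker\mu$ is $\ker\rho$.

(ii) Suppose that $\rho$ is injective. Then so is $\mu$, and
$\dim\Hom_\H(\Pi,\pi)\leq|W_\xi|$. By Proposition \ref{prop:spec} this space equals
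$E/\mf E$, and $\mu$ is bijective. By (\ref{eq:plus}) and Nakayama's lemma, the
inclusion $Em\subset mE_+$ is an equality. The $B_w$ are units of $E_+$, so the
operators $mB_wm^{-1}=m\,w(m)^{-1}B_w$ are units of $E$. Therefore $\xi$ is
balanced.

(iii) If $\xi$ is balanced, then $E=E_+$ by Theorem \ref{thm:res}, and
$w(m)=m(wC_0,wC_+)=m$ for all $w\in W_\xi$. So $m$ commutes with $E$. This proves
(iii). By (\ref{eq:plus}) it also shows that $\mu$ maps the image of $E$ in
$\Hom_\H(\Pi,\pi)$ onto $\Hom_\H(\Pi_+,\pi)$.

(iv) The replacement is possible by Lemma \ref{lem:adapt}. The exponent $\nu$ is
dominant for $L$, so Lemma \ref{lem:cone} applies to the algebra $\H^L$. It shows
that the Mackey filtration of $\pi^L$ satisfies the hypothesis of Lemma
\ref{lem:lift}. With Frobenius reciprocity we obtain an exact sequence of right
$\O$-modules
\[
0\to\Hom_{\H^P}(\hs,\pi^L)\to\Hom_\H(\Pi,\pi)\to\Hom_{\H^P}(\hs,\pi/\pi^L)\to0 .
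\]
Since $W_\xi\subset W_L$, the first term has dimension $|W_\xi|$, by Proposition
\ref{prop:spec} for $\H^L$. For the same reason the $B_w$ preserve
$\Ind_P^L\hs\otimes_\O\K$, so the first term contains the image of $E$. By the
proof of (iii), $\mu$ maps the first term onto $\Hom_\H(\Pi_+,\pi)$, and it does so
bijectively because the dimensions agree. Hence
$\ker\mu\simeq\Hom_{\H^P}(\hs,\pi/\pi^L)$. Taking socles gives (iv).
\end{proof}

\section{One-dimensional inducing modules}\label{sec:explicit}
\subsection{The principal series}
Let the labels be arbitrary, let $t\in T$, and let $M(t)=\Ind_\emptyset\C_t$. Let
$W_t$ be the stabilizer of $t$ in $W_0$, and let $W_t^m$ be the subgroup generated
by the $s_\a$ such that $c_\a$ has a pole at $t$. Let $U_t$ be the set of positive
$\a\in R_1$ such that $c_\a c_{-\a}$ vanishes at $t$.

\begin{thm}\label{thm:principal}
We have $\dim\End_\H M(t)\geq[W_t:W_t^m]$, with equality if and only if $W_t^m$
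preserves $U_t$. The algebra $\End_\H M(t)$ is isomorphic to $\C[W_t/W_t^m]$ if
and only if $W_t$ preserves $U_t$.
\end{thm}
\begin{proof}
The datum $\xi=(\emptyset,t)$ is separated. So the theorem follows from Theorem
\ref{thm:sep} once we have identified $W^m_\xi$, $U_\xi$ and $\ga$. We take all
$J_w=1$. To treat a given root $\a$, we may conjugate and assume that it is simple.
Let $c\in\K$ be the expansion of $c_\a$ at $t$, and let $s=s_\a$. By
(\ref{eq:iota}), the operator $I_s$ is right multiplication by
$1+c^{-1}(N_s-q(s)^{1/2})$ on $\H_0\otimes\K$.

If $c_\a$ has a pole at $t$, then so does
$c_{-\a}=q(s)^{1/2}+q(s)^{-1/2}-c_\a$, and $st=t$. In this case $I_s\equiv1$ modulo
$\a$. So $\a$ is a mirror root, and $J_s=1$ is the correct normalization.

Otherwise $cI_s$ is regular and not scalar modulo $\a$. The same holds for
$I_s^{-1}$, with $c_{-\a}$ in place of $c_\a$. So $k(\a)$ is the order of
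vanishing of $c_\a c_{-\a}$ at $t$, and $\a$ is not a mirror root.

Hence $W_\xi^m=W_t^m$, the sets $U_\xi$ and $U_t$ agree up to scaling of roots, and
$\ga=1$.
\end{proof}

\subsection{Twisted Steinberg modules}
Let the labels be positive. We say that $\xi\in\Xi$ is of \emph{Steinberg type} if
$\si$ is one-dimensional and agrees with a character of $\H_0$ on the $N_w$ with
$w\in W_P$. If all labels exceed $1$, this includes every twist of the Steinberg
module of a Levi subalgebra. Let $t_\si$ be the weight of $\si$.

\begin{thm}\label{thm:steinberg}
Let $\xi$ be adapted and of Steinberg type. The Knapp--Stein theorem holds at
$\xi$ if and only if there is no $d\in D^{P,P}$ such that
\begin{equation}\label{eq:crit}
dP\neq P\qquad\text{and}\qquad w_Pw_{P\cap dP}\,d(t_\si)=t_\si .
\end{equation}
\end{thm}
\begin{proof}
Let $d\in D^{P,P}$ and $Q=P\cap dP$. By (F3), $\Ext^i_{\H^P}(\si,M_d(\si))$ is an
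$\Ext$-group between two characters of $\H^Q$, with weights $w_Qw_P(t_\si)$ and
$d(t_\si)$. A character of $\H_0$ takes equal values on $N_s$ and $N_{s'}$ when
$s$ and $s'$ are conjugate. So our two characters agree on the finite Hecke algebra
of $W_Q$. If the weights are equal, it follows that $\si$ embeds in $M_d(\si)$.

Suppose that the weights differ. The finite Hecke algebra is semisimple, so it acts
by scalars on any extension of one character by the other. The weight
decomposition then splits the extension. Thus $\Hom$ and $\Ext^1$ both vanish.

If (\ref{eq:crit}) has no solution, $\xi$ is therefore separated, and Theorem
\ref{thm:sep} applies. Otherwise enumerate $D^{P,P}$ starting with the elements of
$W_L$, and let $d$ be the first solution. By Lemma \ref{lem:cone} for $\H^L$ we have
$d\notin W_L$. For every earlier $d'\notin W_L$ the two weights differ. This follows
from the choice of $d$ if $d'P\neq P$, and from $W_\xi\subset W_L$ if $d'P=P$. So
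the embedding $\si\to M_d(\si)$ lifts to $\pi/\pi^L$, and Theorem
\ref{thm:main}(iv) gives $\ker\rho\neq0$.
\end{proof}

\subsection{The root datum of $\mathrm{GL}_n$}
Let $q>1$. A \emph{segment} is a sequence $(z,zq,\dots,zq^{l-1})$ with
$z\in\C^\times$. We identify it with the character of the affine Hecke algebra of
$\mathrm{GL}_l$ which has this weight and sends every $N_s$ to $-q^{-1/2}$. The
modules $\pi(\xi)$ are the induced products $S_1\times\dots\times S_r$ of segments,
in any order.

Two segments are \emph{linked} if their union is a segment different from both. We
recall the following from \cite{Z}. A product of pairwise unlinked segments is
irreducible and does not depend on the order. If $S,S'$ are linked and $S$ begins
first, then $S\times S'\not\simeq S'\times S$. The module
$(S\cup S')\times(S\cap S')$ is then a quotient of $S\times S'$ and a submodule of
$S'\times S$.

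A \emph{recutting} of $(S_1,\dots,S_r)$ is an array $(S_{ij})$ of possibly empty
segments, with at least two nonempty entries in some row, such that $S_i$ equals
both concatenations
\[
S_{i1}S_{i2}\cdots S_{ir}\qquad\text{and}\qquad S_{ri}\cdots S_{2i}S_{1i}
\qquad(1\leq i\leq r).
\]

\begin{cor}\label{cor:GL}
The module $S_1\times\dots\times S_r$ has only scalar endomorphisms if and only if
the following two conditions hold.
\begin{enumerate}
\item[(i)] There are no $i<j<l$ such that $S_i=S_l$ is linked to $S_j$.
\item[(ii)] After equal segments have been made consecutive, by exchanges of
adjacent unlinked segments, the sequence has no recutting.
\end{enumerate}
\end{cor}
\begin{proof}
The group $W_\xi$ permutes equal segments. Segments with the same exponent are
unlinked, so $\Rf_\xi=1$ by Remark \ref{rem:compare}. By Theorem \ref{thm:main},
the commutant is $\C$ exactly when the Knapp--Stein theorem holds.

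The leading coefficient of a corank one operator is a nonzero homomorphism
$S\times S'\to S'\times S$. It is invertible if and only if $S$ and $S'$ are
unlinked. So $U_\xi$ corresponds to the linked pairs, and (i) says that $\xi$ is
balanced. In that case the exchanges in (ii) are possible, and they produce an
adapted datum with the same module.

An element $d\in D^{P,P}$ cuts each $S_i$ into consecutive pieces
$S_{i1},\dots,S_{ir}$ and places $S_{1j},\dots,S_{rj}$, in this order, in the
$j$-th block. The element $w_Pw_{P\cap dP}$ reverses the order of the pieces in
each block. So the solutions of (\ref{eq:crit}) are the recuttings, and Theorem
\ref{thm:steinberg} applies.
\end{proof}

\subsection{Final remarks}
Write $[a,b]=(q^a,\dots,q^b)$ and $[a]=[a,a]$.
\subsubsection{An unbalanced datum}
For the well-known example $[0]\times[1]\times[0]$ we have $|W_\xi|=2$ and
$\Rf_\xi=1$. The datum is not balanced, and the commutant has dimension $2$ by
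Theorem \ref{thm:sep}. The central twists of this datum form a subvariety of
codimension two. So the codimension in Corollary \ref{cor:dom} cannot be improved.

\subsubsection{A decomposable module with trivial stabilizer}
For $\mathrm{GL}_6$ consider
\[
\pi=[1]\times[2]\times[0,1]\times[1,2].
\]
Here $W_\xi=1$, so $\xi$ is balanced and $E=\O$. Nevertheless there is a recutting,
\[
\begin{pmatrix}
\cdot&\cdot&{[1]}&\cdot\\
\cdot&\cdot&\cdot&{[2]}\\
\cdot&\cdot&{[0]}&{[1]}\\
{[1]}&{[2]}&\cdot&\cdot
\end{pmatrix},
\]
and so $\End_\H\pi\neq\C$.

One can confirm this directly. The module $\tau=[1]\times[0,2]\times[1,2]$ is
irreducible. Combining the two middle factors of $\pi$ gives an embedding
$\tau\to\pi$. Combining the first two factors and the last two gives a surjection
$\pi\to\tau$. The sign character of the semisimple algebra $\H_0$ occurs exactly
once in $\pi$ and once in $\tau$, so the composite is nonzero. Hence $\tau$ is a
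proper direct summand of $\pi$. Thus the last term of (\ref{eq:intro}) cannot be
omitted, and neither can the hypothesis of separatedness in Theorem \ref{thm:sep}.

\section{Appendix: Chambers and galleries}
Restrict the roots of $R_0$ which are not in the span of $P$ to $\af^P$, and keep
the shortest restriction on each ray. This gives the set $\Sigma$. It is stable
under the group $\mathfrak{W}_{P,P}=\{w\in W_0\mid wP=P\}$. The \emph{chambers} are
the components of the complement in $\af^P$ of the hyperplanes $\ker\a$
($\a\in\Sigma$). The \emph{distance} $\dist(C,C')$ is the length of a minimal
gallery from $C$ to $C'$. Such a gallery crosses each separating hyperplane once,
and no other.

We use the following facts \cite[Theorem 7.2]{DO}. For $w\in W_0$ with
$wP\subset F_0$, let $C_w$ be the inverse image under $w$ of the positive chamber
of $\af^{wP}$. Then $w\mapsto C_w$ is a bijection onto the set of chambers. If
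$C_w$ and $C_{w'}$ are adjacent, then $w'w^{-1}$ is the \emph{elementary
conjugation} $w_Qw_{wP}$, where $Q=wP\cup\{a\}$ for a simple root $a$, and
$w^{-1}a$ vanishes on the common wall.

In particular $\mathfrak{W}_{P,P}$ acts freely on the chambers. So it acts
faithfully on $\af^P$, and the hyperplane of any reflection in it is of the form
$\ker\a$ with $\a\in\Sigma$.

\begin{lem}\label{lem:fold}
Let $G_0,\dots,G_n$ be a gallery. Suppose that for $i=i_1<\dots<i_l$ the wall
between $G_{i-1}$ and $G_i$ is the hyperplane of a reflection
$s_i\in\mathfrak{W}_{P,P}$. Then
\[
\dist(G_0,s_{i_1}\cdots s_{i_l}G_n)\leq n-l .
\]
If the hyperplane of a reflection $s\in\mathfrak{W}_{P,P}$ does not separate $C$
from $C'$, then $\dist(C,sC')>\dist(C,C')$.
\end{lem}
\begin{proof}
We have $s_iG_i=G_{i-1}$. Applying $s_i$ to the part of the gallery from $G_i$
onwards therefore shortens it by one. Do this for $i=i_l,\dots,i_1$ in turn. For
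the second assertion, apply the first to a minimal gallery from $C$ to $sC'$, which
crosses the hyperplane of $s$.
\end{proof}

\end{document}
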